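\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Robust nonhyperbolic measures: a short proof]{A short proof of the robust existence of nonhyperbolic ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Bonatti and D\'\i az proved that a chain recurrence class with saddles of different indices, persisting over a $C^1$-open set, contains open and densely a partially hyperbolic compact set of positive entropy whose center Lyapunov exponent is identically zero. We give a short proof of their full statement.

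A perturbation along one heteroclinic orbit produces eight affine return maps with prescribed center parts. For every nearby diffeomorphism, a greedy rule then selects an itinerary whose center averages tend to zero uniformly. The proof needs no theory of blenders, no saddle-nodes and no induction on time scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
Throughout, $M$ is a compact boundaryless manifold of dimension $d\ge3$, and $\Diff^1(M)$ carries the $C^1$-topology. An ergodic measure is \emph{nonhyperbolic} when zero is among its Lyapunov exponents. One would like to know how often a failure of uniform hyperbolicity is witnessed by such a measure.

Kleptsyn and Nalsky \cite{KN}, building on \cite{GIKN}, found open sets of diffeomorphisms with nonhyperbolic ergodic measures. D\'\i az and Gorodetski \cite{DG} found these measures in $C^1$-generic homoclinic classes with saddles of different \emph{indices} (unstable dimensions). Bochi, Bonatti and D\'\i az \cite{BBD} improved ``generic'' to ``open and dense'' and obtained positive entropy.

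To state their result, say that $f$ has a \emph{robust cycle} if it has two transitive hyperbolic basic sets of different indices such that the unstable set of each meets the stable set of the other, and the same holds for their continuations throughout a neighborhood of $f$.

\begin{theo}[{\cite[Theorem 1]{BBD}}]\label{t.cycles}
The diffeomorphisms with a robust cycle contain an open and dense subset all of whose elements have a nonhyperbolic ergodic measure of positive entropy.
\end{theo}

\subsection{The sharper statement}
The \emph{chain recurrence class} $C(p,f)$ of a periodic point $p$ consists of the points that can be joined to $p$ and from $p$ by $\varepsilon$-pseudo-orbits, for all $\varepsilon>0$. It is compact and invariant. If $p$ is hyperbolic, $p_g$ denotes its continuation, and $W^s(p)$, $W^u(p)$ denote the invariant manifolds of its orbit.

The purpose of this note is to give a simpler proof of the main theorem of \cite{BBD}, which reads as follows.

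\begin{theo}[{\cite[Theorem 2]{BBD}}]\label{t.main}
Let $\cU\subset\Diff^1(M)$ be open. Suppose that each $f\in\cU$ has hyperbolic periodic points $p_f$, $q_f$ of indices $i_p>i_q$, which vary continuously with $f$ and satisfy $q_f\in C(p_f,f)$. Then, for all $f$ in an open and dense subset $\cV$ of $\cU$ and all integers $i$ with $i_q<i\le i_p$, the class $C(p_f,f)$ contains a compact invariant set $K$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item there is a dominated splitting $T_KM=E^{uu}\oplus E^c\oplus E^{ss}$ into bundles of dimensions $i-1>0$, $1$ and $d-i>0$, with $E^{uu}$ uniformly expanded and $E^{ss}$ uniformly contracted;
\item $\frac1n\log\|Df^n|E^c_w\|\to0$ as $|n|\to\infty$, uniformly in $w\in K$;
\item $f|K$ has positive topological entropy.
\end{enumerate}
\end{theo}

Theorem~\ref{t.cycles} follows. Indeed, pick a periodic point in each of the two basic sets of a robust cycle. Their continuations share a chain recurrence class, so Theorem~\ref{t.main} applies. By (c) and the variational principle, $K$ carries an ergodic measure of positive entropy, and by (b) this measure is nonhyperbolic.

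\subsection{An abstract criterion for zero averages}
The first ingredient concerns sequences of signs. At time $n$ we choose a sign $\sigma_n$ and receive $\sigma_n+e_n$. The error $e_n$ may depend on all the choices, including future ones. Let $\Sigma=\{-1,1\}^{\NN}$, where $\NN=\{0,1,\dots\}$.

\begin{theo}[Choice of signs]\label{t.signs}
Consider functions $e_n\colon\Sigma\to[-\frac12,\frac12]$, $n\in\NN$, and numbers $\rho_m\to0$ such that
\[
|e_n(\sigma)-e_n(\sigma')|\le\rho_m\quad\text{whenever $\sigma_j=\sigma'_j$ for all $j\le n+m$.}
\]
Then some $\sigma\in\Sigma$ satisfies
\[
\lim_{N\to\infty}\ \sup_{l\ge0}\ \frac1N\Big|\sum_{n=l}^{l+N-1}\big(\sigma_n+e_n(\sigma)\big)\Big|=0.
\]
\end{theo}

No rate of decay of $\rho_m$ is required. This matters because the center derivative of a $C^1$-diffeomorphism is merely continuous.

\subsection{A criterion for zero center exponents}
Write $d=u+1+s$ with $u,s\ge1$. We use coordinates $(x,y,z)\in\RR^u\times\RR\times\RR^s$ and the maximum norm. Let $B=B^u\times[-1,1]\times B^s$ be the closed unit cube.

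\begin{defi}[Steering box]\label{d.box}
Let $p,q$ be hyperbolic periodic points of $f$ of indices $u+1$ and $u$. A \emph{steering box} between $p$ and $q$ consists of a chart with image $(-3,3)^d$, a sign $\varepsilon$, and, for each of the eight triples $\alpha=(\sigma,\kappa,\omega)\in\{-1,1\}^3$, an integer $t_\alpha\ge1$ and a \emph{leg} $L_\alpha=X_\alpha\times[-1,1]\times B^s\subset B$, with these properties.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item On $L_\alpha$ we have
\[
f^{t_\alpha}(x,y,z)=\big(A^u_\alpha(x),\,h_\alpha(y),\,A^s_\alpha(z)\big),\qquad
h_\alpha(y)=\varepsilon\,(5/4)^{\sigma}y+\kappa/2.
\]
Here $A^u_\alpha$ and $A^s_\alpha$ are invertible affine maps, $(A^u_\alpha)^{-1}$ and $A^s_\alpha$ are $\frac14$-Lipschitz, $A^u_\alpha(X_\alpha)=2B^u$, and $A^s_\alpha(B^s)\subset\frac12B^s$.
\item The legs are pairwise disjoint, and so are their images $f^{t_\alpha}(L_\alpha)$.
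\item $\Delta^u:=2B\cap\{z=0\}\subset W^u(p)$ and $\Delta^s:=2B\cap\{x=0\}\subset W^s(q)$.
\end{enumerate}
\end{defi}

Each sign has one job: $\sigma$ controls the center derivative, $\kappa$ keeps the orbit inside the box, and $\omega$ is left free to produce entropy.

\begin{theo}[Robust criterion]\label{t.criterion}
If $f$ has a steering box between $p$ and $q$, then every $g$ close enough to $f$ has a compact invariant set
\[
K\subset\overline{W^u(p_g)\cap W^s(q_g)}
\]
with properties {\upshape(a)--(c)} of Theorem~\ref{t.main} for $i=u+1$.
\end{theo}

To obtain Theorem~\ref{t.main}, we show that a cycle between two saddles of consecutive indices can be perturbed to create a steering box.

\subsection{Discussion of the methods}
The proof in \cite{BBD} starts from a saddle-node with a strong homoclinic intersection, imported from \cite{BD08,BD12}. From it the authors build in turn a spawner, a dynamical blender, a flip-flop configuration and a flip-flop family. They then control Birkhoff averages by a recursive concatenation of orbit segments over infinitely many time scales. The later works \cite{BBD18,BZ,BDK}, which obtain further properties of the measures, also rely on flip-flop families. Two observations let us bypass this chain.

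The first is that the error $e_n$ can be split into pieces, each entered into the accounts only once it is known. The delay does not affect long averages, so a single greedy rule is enough. Delaying the terms of a telescoping series is borrowed from Sinai's cohomological lemma \cite{Si}, in the form given by Coelho and Quas \cite{CQ}. That bounded sums are easier to obtain for regular functions was already noted in \cite{BBD}, following \cite{BBD14}.

The second is that a small perturbation, spread along a heteroclinic orbit, can insert any increasing bi-Lipschitz $C^1$ map in the center direction. So the return maps we want can simply be prescribed. Cutting a large map into many small ones placed along an orbit is a known $C^1$ technique; see \cite{BD03,BS}. A different route from cycles to blenders that avoids saddle-nodes is due to Li and Turaev \cite{LT}.

Several other ideas are borrowed. The affine normal form of a cycle is that of Bonatti and D\'\i az \cite{BD08}; we include a proof. Steering boxes are modeled on the spawners of \cite{BBD}. The choice of $\kappa$ is the covering argument that underlies blenders \cite{BD96}. Obtaining entropy from a sequence that contains all words is also taken from \cite{BBD}.

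Apart from textbook material, we use only the connecting lemma and the generic properties of periodic points listed in Section~\ref{ss.main}. No result of \cite{BBD} is used. We do not reprove their theorem on intervals of exponents or their flip-flop criteria, which Theorems~\ref{t.cycles} and~\ref{t.main} do not require.

\subsection{Organization of the paper}
Theorem~\ref{t.signs} is proved in Section~\ref{s.signs} and Theorem~\ref{t.criterion} in Section~\ref{s.criterion}. Section~\ref{s.cycles} constructs steering boxes and proves Theorem~\ref{t.main}.

\section{Delayed errors and a greedy rule: proof of Theorem~\ref{t.signs}}\label{s.signs}

Choose positive integers $m_1<m_2<\cdots$ with $\rho_{m_k}\le2^{-k-1}$. Put $e_n^0=0$ and, for $k\ge1$,
\[
e_n^k(\sigma)=e_n(\sigma_0,\dots,\sigma_{n+m_k},1,1,\dots),\qquad d_n^k=e_n^k-e_n^{k-1}.
\]
Then $|d_n^k|\le2^{-k}$ and $e_n=\sum_{k\ge1}d_n^k$. Moreover, $d_n^k$ depends only on $\sigma_0,\dots,\sigma_{n+m_k}$. Set $d_n^k=0$ for $n<0$, and define the \emph{delayed error}
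\[
\tilde e_n=\sum_{k\ge1}d^k_{n-m_k}.
\]
It satisfies $|\tilde e_n|\le1$ and depends only on $\sigma_0,\dots,\sigma_n$.

The sum $S_n=\sum_{j<n}(\sigma_j+\tilde e_j)$ is therefore known once $\sigma_0,\dots,\sigma_{n-1}$ are chosen. So we can define $\sigma$ recursively by
\[
\sigma_n=-1\ \text{ if } S_n\ge0,\qquad \sigma_n=1\ \text{ if } S_n<0.
\]
The increment $S_{n+1}-S_n=\sigma_n+\tilde e_n$ lies in $[-2,0]$ in the first case and in $[0,2]$ in the second. As $S_0=0$, we get $|S_n|\le2$ for all $n$.

Shifting a window of $N$ consecutive integers by $m_k$ removes $\min(m_k,N)$ of them and adds as many. Hence, for every $l\ge0$,
\begin{align*}
\Big|\sum_{n=l}^{l+N-1}(\sigma_n+e_n)\Big|
&\le|S_{l+N}-S_l|+\sum_{k\ge1}\Big|\sum_{n=l}^{l+N-1}\big(d_n^k-d^k_{n-m_k}\big)\Big|\\
&\le4+\sum_{k\ge1}2^{1-k}\min(m_k,N).
\end{align*}
The last bound does not involve $l$, and it is $o(N)$ by dominated convergence. This proves Theorem~\ref{t.signs}. \qed

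\section{From steering boxes to zero exponents: proof of Theorem~\ref{t.criterion}}\label{s.criterion}

\subsection{The return map}
Let $L=\bigcup_\alpha L_\alpha$. For $g$ near $f$, define $G\colon L\to M$ by $G=g^{t_\alpha}$ on $L_\alpha$. Let $\Lambda$ be the compact set of points with a two-sided $G$-orbit in $L$. If $g$ is close enough to $f$, the following hold.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item $G$ is injective. On each leg it is the affine map of (S1) plus a remainder $R$ that is bounded by $\frac18$ and is $\frac18$-Lipschitz.
\item Over $\Lambda$ there is a continuous $DG$-invariant dominated splitting $E^{uu}\oplus E^c\oplus E^{ss}$ of dimensions $u,1,s$, with $E^{uu}$ uniformly expanded and $E^{ss}$ uniformly contracted. Also,
\[
\big|\log_{5/4}\|DG|E^c\|-\sigma\big|\le\tfrac12\quad\text{on }\Lambda\cap L_{(\sigma,\kappa,\omega)}.
\]
\item $W^u(p_g)$ contains the graph of a $\frac1{10}$-Lipschitz map $B^u\to[-1,1]\times B^s$, and $W^s(q_g)$ contains the graph of a $1$-Lipschitz map $[-1,1]\times B^s\to B^u$.
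\end{enumerate}
Property (R1) comes from (S1) and (S2). Property (R2) is the cone criterion \cite[Appendix~B]{BDV}. It applies because $DG$ is close to one of eight block diagonal matrices whose rates are separated by $4>\frac54>\frac45>\frac14$, and the bundles tend to the coordinate subspaces as $g\to f$. Property (R3) follows from (S3), since compact parts of invariant manifolds vary continuously in the $C^1$-topology.

Fix such a $g$. By (R2) and Tietze's theorem there is a continuous function $e\colon L\to[-\frac12,\frac12]$ such that the function $\varphi$ defined by
\[
\varphi=\sigma+e\quad\text{on }L_{(\sigma,\kappa,\omega)}
\]
equals $\log_{5/4}\|DG|E^c\|$ on $\Lambda$.

\subsection{Flat discs}
A \emph{flat disc} is the graph of a $\frac1{10}$-Lipschitz map $\gamma=(\gamma^c,\gamma^s)\colon B^u\to[-1,1]\times B^s$. For such a disc $D$, let $\kappa(D)=-1$ if $\varepsilon\gamma^c(0)\ge0$, and $\kappa(D)=1$ otherwise.

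\begin{lemm}\label{l.disc}
Let $D$ be a flat disc, let $\sigma,\omega$ be any signs, and put $\alpha=(\sigma,\kappa(D),\omega)$. Then $G(D\cap L_\alpha)$ contains a flat disc $D'$ on which $G^{-1}$ is $\frac13$-Lipschitz.
\end{lemm}

\begin{proof}
The map $\iota(x)=(x,\gamma(x))$ is an isometry from $B^u$ onto $D$. Let $R^u$ be the first component of $R$. For $\bar x\in B^u$, the map
\[
x\mapsto(A^u_\alpha)^{-1}\big(\bar x-R^u(\iota(x))\big)
\]
sends $X_\alpha$ into itself and is $\frac1{32}$-Lipschitz. Its fixed point $\xi(\bar x)$ depends on $\bar x$ with Lipschitz constant at most $\frac14(1-\frac1{32})^{-1}<\frac13$.

By construction, $G(\iota(\xi(\bar x)))=(\bar x,\bar\gamma(\bar x))$ for a map $\bar\gamma$ with Lipschitz constant at most $\frac13(\frac54\cdot\frac1{10}+\frac18)<\frac1{10}$. The choice of $\kappa(D)$ gives $|h_\alpha(\gamma^c(0))|\le\frac34$, and so $|h_\alpha\circ\gamma^c|\le\frac78$. Adding the remainder, we get $|\bar\gamma^c|\le1$ and $|\bar\gamma^s|\le\frac58$. Thus the graph $D'$ of $\bar\gamma$ is a flat disc. On $D'$ the map $G^{-1}$ is $(\bar x,\bar\gamma(\bar x))\mapsto\iota(\xi(\bar x))$, which is $\frac13$-Lipschitz.
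\end{proof}

\subsection{Choosing the orbit}
Fix a sequence $(\omega_n)\in\Sigma$ in which every finite word occurs infinitely often. By (R3), we can fix a flat disc $D_0\subset W^u(p_g)$.

Given $\sigma\in\Sigma$, define recursively $\alpha_n=(\sigma_n,\kappa(D_n),\omega_n)$ and the flat disc $D_{n+1}\subset G(D_n\cap L_{\alpha_n})$ of Lemma~\ref{l.disc}. For fixed $n$, the compact sets
\[
E_{n,m}=G^{-m-1}(D_{n+m+1})\subset D_n\cap L_{\alpha_n},\qquad m\ge0,
\]
are nested and have diameter at most $2\cdot3^{-m-1}$. They shrink to a point $w_n(\sigma)$, and $G(w_n(\sigma))=w_{n+1}(\sigma)$.

The set $E_{n,m}$ depends only on $\sigma_0,\dots,\sigma_{n+m}$, and $e$ is uniformly continuous. So the functions $e_n(\sigma)=e(w_n(\sigma))$ satisfy the hypothesis of Theorem~\ref{t.signs}. Fix the sequence $\sigma$ given by that theorem. Since $\varphi(w_n)=\sigma_n+e_n(\sigma)$, there are numbers $\delta_N\to0$ such that
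\begin{equation}\label{e.sums}
\Big|\sum_{j=0}^{N-1}\varphi(G^jw)\Big|\le N\delta_N\quad\text{for all }N\ge1
\end{equation}
whenever $w$ is one of the points $w_n$.

Let $\Omega\subset L$ be the set of limit points of the sequence $(w_n)$. It is compact and $G(\Omega)=\Omega$, so $\Omega\subset\Lambda$. By continuity, \eqref{e.sums} holds for every $w\in\Omega$. Define the compact $g$-invariant set
\[
K=\bigcup_\alpha\ \bigcup_{0\le t<t_\alpha}g^t(\Omega\cap L_\alpha).
\]

\subsection{End of the proof}
Let $t_*=\max_\alpha t_\alpha$.

\emph{Location of $K$.} Every $D_k$ lies in $W^u(p_g)$. It also meets $W^s(q_g)$: the composition of its defining map with the second map in (R3) is a contraction of $B^u$, and so has a fixed point. Hence every $E_{n,m}$ meets $W^u(p_g)\cap W^s(q_g)$. The closure of this intersection therefore contains each $w_n$. Being closed and invariant, it contains $K$.

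\emph{Property} (a). Transport the splitting of (R2) by $Dg$ along the orbit of each point of $\Omega$. Return times are at most $t_*$, so domination, expansion and contraction hold with uniform constants. A dominated splitting with given dimensions is unique along an orbit and is automatically continuous \cite[Appendix~B]{BDV}. We thus get a well-defined splitting over $K$ as required.

\emph{Property} (b). A $g$-orbit segment of length $n$ in $K$ consists of some number $N\le n$ of steps of $G$ in $\Omega$, and two pieces of length at most $t_*$. Since $E^c$ is one-dimensional, \eqref{e.sums} gives
\[
\big|\log\|Dg^n|E^c_w\|\big|\le\mathrm{const}+\max_{1\le N\le n}N\delta_N=o(n),
\]
uniformly in $w\in K$. Applying this at $g^{-n}(w)$ handles negative times.

\emph{Property} (c). Each word of length $k$ occurs infinitely often in $(\omega_n)$. So it is the sequence of $\omega$-labels of the first $k$ legs visited by some point of $\Omega$. Take two such points for different words. At the first step of $G$ at which they lie in different legs, they have used the same number of iterates of $g$, and this number is less than $kt_*$. Distinct legs are at distance greater than some $\delta>0$. We obtain a $(kt_*,\delta)$-separated set of $2^k$ points, so $h_{\mathrm{top}}(g|K)\ge(\log2)/t_*$.

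This proves Theorem~\ref{t.criterion}. \qed

\section{From cycles to steering boxes: proof of Theorem~\ref{t.main}}\label{s.cycles}

A periodic point has \emph{simple spectrum} if the derivative at the period has $d$ real eigenvalues of pairwise distinct moduli. This is an open condition.

\begin{prop}\label{p.box}
Let $p,q$ be saddles of $f$ with simple spectrum and indices $u+1$ and $u$. Suppose that $W^u(p)\cap W^s(q)$ and $W^u(q)\cap W^s(p)$ are both nonempty. Then every neighborhood of $f$ contains a diffeomorphism $g$ with a steering box between $p_g$ and $q_g$.
\end{prop}

We first deduce Theorem~\ref{t.main}. The proposition is proved in Sections~\ref{ss.simple}--\ref{ss.legs}.

\subsection{Proof of Theorem~\ref{t.main}}\label{ss.main}
We use Hayashi's connecting lemma \cite{Ha} in the following standard form. \emph{If two saddles $p,q$ of $f$ on different orbits lie in one homoclinic class, then $W^u(p_g)\cap W^s(q_g)\ne\emptyset$ for some $g$ arbitrarily close to $f$.}

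We also use the existence of a residual set $\cR\subset\Diff^1(M)$ whose elements $f$ have the following properties.
\begin{enumerate}[label={\upshape(G\arabic*)}]
\item All periodic points are hyperbolic (Kupka--Smale), and the chain recurrence class of each one equals its homoclinic class \cite{BC}.
\item A homoclinic class with saddles of two given indices has saddles of all intermediate indices \cite[Theorem~1]{ABCDW}.
\item A saddle whose homoclinic class is larger than its orbit is homoclinically related to a saddle with simple spectrum \cite[Proposition~2.3]{ABCDW}.
\item If two periodic points share a chain recurrence class, so do their continuations for all $g$ near $f$ \cite[Section~6.1]{BD12}.
\end{enumerate}
Property (G4) is elementary. Sharing a class is a closed condition on the diffeomorphism, so its boundary is nowhere dense, and only countably many pairs of local continuations have to be considered.

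There are finitely many values of $i$. So it suffices to fix $i$ and to show that any nonempty open set $\cW\subset\cU$ has a nonempty open subset on which the required set $K$ exists. A sink or a source is alone in its chain recurrence class, so $1\le i_q<i_p\le d-1$. Hence $u=i-1$ and $s=d-i$ are positive.

Take $f\in\cW\cap\cR$. By (G1)--(G3), the class $C(p_f,f)$ contains saddles $\hat p$ and $\hat q$ with simple spectrum and indices $u+1$ and $u$. By (G4), we can shrink $\cW$ so that for all $g\in\cW$ the points $\hat p_g,\hat q_g$ have simple spectrum and lie in $C(p_g,g)$. It follows that
\begin{equation}\label{e.class}
\overline{W^u(\hat p_g)\cap W^s(\hat q_g)}\subset C(p_g,g)\quad\text{for all }g\in\cW.
\end{equation}

The connecting lemma gives $g\in\cW$ for which $W^u(\hat p_g)$ meets $W^s(\hat q_g)$. The dimensions of these manifolds add up to $d+1$, so a further perturbation makes some intersection transverse. It then persists on a nonempty open set $\cW'\subset\cW$. For a diffeomorphism in $\cW'\cap\cR$, the two saddles again lie in one homoclinic class. A second use of the connecting lemma gives an element of $\cW'$ that also has the opposite intersection.

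By Proposition~\ref{p.box}, some diffeomorphism in $\cW'$ has a steering box between the two saddles. Theorem~\ref{t.criterion} and \eqref{e.class} provide $K$ on a neighborhood of that diffeomorphism. This proves Theorem~\ref{t.main}. \qed

\subsection{Making the cycle affine}\label{ss.simple}
Let $f,p,q$ be as in Proposition~\ref{p.box}, and let $\pi$ be twice the product of the periods of $p$ and $q$. Then $Df^\pi$ has positive, distinct eigenvalues at both points. The next lemma is the normal form of \cite[Proposition~3.5]{BD08}.

\begin{lemm}\label{l.simple}
After an arbitrarily small perturbation of $f$, there are charts $U_p$ and $U_q$, which are open cubes centered at $p=0$ and $q=0$, with the following properties.
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item $f^\pi=P$ on $U_p\cap P^{-1}U_p$ and $f^\pi=Q$ on $U_q\cap Q^{-1}U_q$, where $P,Q$ are diagonal matrices with positive, strictly decreasing entries.
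\item There are points
\[
a=(x_a,y_a,0),\ b'=(0,0,z_b')\in U_p,\qquad a'=(0,y'_a,z'_a),\ b=(x_b,0,0)\in U_q,
\]
with $y_a,y'_a\ne0$, and positive iterates of $f$ that send $a$ to $a'$ and $b$ to $b'$.
\item Near $a$ and near $b$, these iterates coincide with affine maps $T_a$ and $T_b$ whose linear parts are diagonal.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose heteroclinic points $a_*\in W^u(p)\cap W^s(q)$ and $b_*\in W^u(q)\cap W^s(p)$. Each is isolated in the compact union of the orbits of $p,q,a_*,b_*$. Fix small isolating balls around them.

Replace $f$, in local coordinates, by its linear part on tiny neighborhoods of the points of the two periodic orbits. This gives (C1). Local invariant manifolds move only slightly. So there are points of $W^u(p)$ and of $W^s(q)$, as close to $a_*$ as we like, whose past and future respectively avoid both balls. We may choose them so that their iterates in the charts have $y\ne0$, since $y=0$ defines a hypersurface in each of these manifolds. Precompose with a diffeomorphism close to the identity, supported in the ball around $a_*$, that sends the first point to the second. Do the same at $b_*$, where there is no condition on $y$. Taking iterates in the charts gives (C2).

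By adjusting the derivatives of these two local diffeomorphisms, we may also assume that the derivatives of both transitions have nonzero leading principal minors. The derivative of the transition from $a$ to $a'$ then factors as $T_-DT_+$. Here $D$ is diagonal, and $T_-$ and $T_+$ are lower and upper triangular with unit diagonal. The longer transition from $P^{-n}a$ to $Q^na'$ has derivative
\[
(Q^nT_-Q^{-n})\,(Q^nDP^n)\,(P^{-n}T_+P^n).
\]
The outer factors tend to the identity as $n\to\infty$, because the entries of $P$ and $Q$ decrease. For large $n$, cancel them by small perturbations in tiny balls at the two ends of the transition, without changing the four orbits (Franks' lemma \cite{Fr}). One more perturbation of this kind makes the transition equal to its affine part near $P^{-n}a$. Treat the transition from $b$ to $b'$ in the same way.

Finally, shrink the charts so that the perturbations do not affect (C1), and replace the four points by iterates lying in the new charts. This composes the transitions with powers of $P$ and $Q$, so they remain affine and diagonal.
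\end{proof}

From now on $f$ satisfies (C1)--(C3). Let $\beta>1$ and $\lambda<1$ be the entries of $P$ and $Q$ in the $y$-direction. Both matrices expand $x$ and contract $z$. Put $b_l=P^l(b')$ for $l\ge0$.

\subsection{Inserting a center map}
\begin{lemm}\label{l.insert}
Given a neighborhood $\cW$ of $f$ and $C>1$, there is $N\ge1$ with the following property. For every neighborhood $V$ of $\{b_0,\dots,b_{N-1}\}$ there are $\eta>0$ and a neighborhood $V'$ of $b'$ such that, whenever $\Psi\colon\RR\to\RR$ is $C^1$ with
\[
C^{-1}\le\Psi'\le C\quad\text{and}\quad|\Psi(0)|\le\eta,
\]
some $g\in\cW$ equals $f$ outside $V$ and satisfies
\[
g^{N\pi}(x,y,z)=P^N(x,\Psi(y),z)\quad\text{on }V'.
\]
\end{lemm}

\begin{proof}
Let $\Psi_t=(1-t)\,\id+t\Psi$. For $0\le l<N$, set
\[
\theta_l=\Psi_{(l+1)/N}\circ\Psi_{l/N}^{-1},\qquad \zeta_l(y)=\beta^l\theta_l(\beta^{-l}y)-y.
\]
Since $\theta_l-\id=\frac1N(\Psi-\id)\circ\Psi_{l/N}^{-1}$, we have
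\[
|\zeta_l'|\le C^2/N,\qquad|\zeta_l(0)|\le2\beta^NC^2\eta/N.
\]

Take $\delta>0$ so small that the closed cubes $V_l$ of radius $\delta$ around $b_l$, $0\le l<N$, are disjoint, lie in $V\cap U_p$, and contain no other point of the orbit of $b'$. Let $\chi_l$ be a smooth $(2/\delta)$-Lipschitz function with values in $[0,1]$, supported in $V_l$ and equal to $1$ near $b_l$. Define
\[
\Phi(x,y,z)=\big(x,\ y+\chi_l(x,y,z)\,\zeta_l(y),\ z\big)\quad\text{on }V_l,
\]
and $\Phi=\id$ elsewhere.

If $\eta\le\delta\beta^{-N}/2$, then $|\zeta_l|\le2C^2\delta/N$ on $[-\delta,\delta]$, and therefore $\|D\Phi-I\|\le5C^2/N$. This bound does not depend on $\delta$. So if $N$ is large in terms of $\cW$ and $C$, then $\Phi$ is a diffeomorphism and $g=f\circ\Phi\in\cW$.

Note that $|\Psi_t(y)|\le\eta+C|y|$. If $\eta$ and $V'$ are small, the $g$-orbit of a point of $V'$ thus follows the orbit of $b'$ closely for $N\pi$ steps. It meets the cubes only at the times $l\pi$, at points where $\chi_l=1$. Induction gives
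\[
g^{l\pi}(x,y,z)=P^l\big(x,\Psi_{l/N}(y),z\big)\quad\text{for }0\le l\le N. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p.box}}\label{ss.legs}
Fix a neighborhood $\cW$ of $f$. We choose, in this order, the size of the box, a center map $\psi$, the support of the perturbation, and a large integer $n$. Number the eight triples $\alpha$ as $j=1,\dots,8$.

\subsubsection*{The box}
Take $r>0$ so small that $a+3rB$ lies in $U_p$, the transition equals $T_a$ there, and $T_a(a+3rB)\subset U_q$. The chart of the steering box will be $w\mapsto a+rw$; we call its coordinates \emph{box coordinates}. By (C2) and (C3), property (S3) holds for $f$.

\subsubsection*{The center map}
Let $\vartheta$ and $\tau$ be the entries of $DT_a$ and $DT_b$ in the $y$-direction. Let $\varepsilon$ be the sign of $\tau\vartheta$; this determines the maps $h_j$ of (S1). Let $\nu$ be the sign of $\tau y_ay'_a$. Consider the intervals
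\[
I_j=\tau\lambda^j\big(y'_a+\vartheta r[-1,1]\big),\qquad J_j=\beta^{-\nu j}\big(y_a+r[-2,2]\big).
\]
Since $y_a,y'_a\ne0$, we can reduce $r$ so that the $I_j$ are pairwise disjoint and so are the $J_j$. By the choice of $\nu$, the two families appear in the same order on the line. The formula
\begin{equation}\label{e.psi}
\psi\big(\tau\lambda^j(y'_a+\vartheta ry)\big)=\beta^{-\nu j}\big(y_a+r\,h_j(y)\big),\qquad|y|\le1,
\end{equation}
defines affine maps $I_j\to J_j$, which are increasing by the choice of $\varepsilon$. They therefore extend to a single $C^1$ map $\psi\colon\RR\to\RR$ whose derivative lies between two positive constants.

For each large $n$, let $m$ be the integer with $1\le\beta^{-m}\lambda^{-n}<\beta$, and put
\[
\Psi(y)=\beta^{-m}\psi(\lambda^{-n}y),\qquad\hat\Psi(x,y,z)=(x,\Psi(y),z).
\]
Then $C^{-1}\le\Psi'\le C$ for a constant $C$ independent of $n$. As $n\to\infty$, we have $m\to\infty$ and $\Psi(0)\to0$.

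\subsubsection*{The perturbation}
Let $N$ be given by Lemma~\ref{l.insert} for $\cW$ and $C$. Let $Z$ be the union of the orbits of $p$ and $q$, the forward orbits of $\Delta^s$ and $b_N$, and the backward orbits of $\Delta^u$ and $f^{-1}(b')$. This set is compact.

None of $b_0,\dots,b_{N-1}$ belongs to $Z$. Indeed, these points lie in $W^u(q)\cap W^s(p)$, hence outside $W^s(q)\cup W^u(p)$, and on their orbit they come strictly between $f^{-1}(b')$ and $b_N$. Choose a neighborhood $V$ of them with $\overline V\cap Z=\emptyset$.

For large $n$, Lemma~\ref{l.insert} applied to $\Psi$ gives $g\in\cW$, with a set $V'$ independent of $n$. Since $g=f$ near $Z$, the saddles are unchanged and (S3) holds for $g$.

\subsubsection*{The legs}
Consider the maps of $\RR^d$ given by the formula
\[
F_j=P^{m+\nu j}\circ\hat\Psi\circ T_b\circ Q^{n+j}\circ T_a.
\]
Each factor acts separately on $x$, $y$ and $z$. By \eqref{e.psi}, in box coordinates we have
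\[
F_j(x,y,z)=\big(A^u_j(x),h_j(y),A^s_j(z)\big)\quad\text{for }|y|\le1,
\]
where $A^u_j$ and $A^s_j$ are affine. The linear parts of $(A^u_j)^{-1}$ and $A^s_j$ tend to zero as $n\to\infty$. Put $X_j=(A^u_j)^{-1}(2B^u)$ and $L_j=X_j\times[-1,1]\times B^s$.

For $w\in L_j$, let
\[
v=Q^{n+j}T_a(w),\qquad v'=\hat\Psi T_b(v)=P^{-m-\nu j}F_j(w).
\]
We claim that, uniformly in $w$,
\begin{equation}\label{e.limits}
v\to b\quad\text{and}\quad v'\to b'\qquad\text{as }n\to\infty.
\end{equation}
The $(y,z)$-coordinates of $v$ tend to zero because $Q$ contracts them. So those of $v'$ tend to those of $b'$. The $x$-coordinate of $v'$ tends to zero because that of $F_j(w)$ is bounded and $P$ expands it. So that of $v$ tends to $x_b$. This proves the claim.

By \eqref{e.limits}, the $x$-coordinate of $T_a(w)=Q^{-n-j}v$ and the $z$-coordinate of $F_j(w)=P^{m+\nu j}v'$ tend to zero. Hence $X_j$ and $A^s_j(B^s)$ shrink to the origin, and for large $n$ the maps $F_j$ satisfy all the conditions in (S1).

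If $L_j$ and $L_k$ had a common point with $j\ne k$, then both $v$ and $Q^{k-j}v$ would be close to $b$. This is impossible for large $n$, because $Q^{k-j}b\ne b$. The same argument with $P$ and $b'$ shows that the images $F_j(L_j)$ are disjoint. This gives (S2).

\subsubsection*{The maps $F_j$ are iterates of $g$}
Let $w\in L_j$, with $n$ large. Along an orbit of $P$ or $Q$, each coordinate is monotone. So the $Q$-orbit from $T_a(w)$ to $v$ stays in the cube $U_q$, and the $P$-orbit from $v'$ to $F_j(w)$ stays in $U_p$. Both are therefore orbit segments of $f^\pi$.

A long orbit segment of a linear saddle that starts near a point of the stable space and ends near a point of the unstable space stays near the forward orbit of the first point and the backward orbit of the second. Here $w$ is near $\Delta^s$ and $v$ is near $b$. Hence the $f$-orbit from $w$ up to, but not including, $T_b(v)$ stays near $Z$. Likewise $P^N(v')$ is near $b_N$ and $F_j(w)$ is near $\Delta^u$, so the $f$-orbit between these two points stays near $Z$.

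Both segments avoid $V$, so they are orbit segments of $g$. They are joined by Lemma~\ref{l.insert}: we have $T_b(v)\in V'$, and so $g^{N\pi}(T_b(v))=P^N(v')$. Thus $F_j=g^{t_j}$ on $L_j$, for an integer $t_j$ that does not depend on $w$.

So $g$ has a steering box between $p$ and $q$. This proves Proposition~\ref{p.box} and completes the proof of Theorem~\ref{t.main}. \qed

\end{document}
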